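# The critical length of anisotropic bootstrap percolation: all three-dimensional models, and a bin-packing formula in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bootstrap percolation on $\mathbb Z^d$ in which each site sees its $a_i$ nearest sites in the directions $\pm e_i$. For every three-dimensional model whose critical length $L_c$ is singly exponential, we determine $\log L_c$ up to a constant factor. This completes the classification of the critical three-dimensional models. It proves one half of a conjecture of Blanquicett and disproves the other. In every dimension we also solve the smallest critical threshold, $r=\max a_i+1$: both the exponent and the logarithmic correction are given by a fractional bin-packing problem. Both results extend to models with iterated-exponential critical length.

## 1. Introduction

Fix integer *ranges* $1\le a_1\le\dots\le a_d$ and a *threshold* $r$. Two sites of $\mathbb Z^d$ are *neighbours* if they differ in exactly one coordinate $i$, and by at most $a_i$. Each site is a *seed* independently with probability $p$, and $A$ is the set of seeds. Seeds are infected, and a site with at least $r$ infected neighbours becomes infected.

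A box is *filled* if the process confined to it infects all of it. The *critical length* $L_c$ is the least $L$ such that $[L]^d$ is filled with probability at least $1/2$. The model is *critical* if $a_d<r\le a_1+\dots+a_d$. We write $\ell=\log(1/p)$, $\log_{(j)}$ for the $j$-fold logarithm, and $\asymp$ for equality up to constant factors as $p\to0$.

### Previous results

The case $a_1=\dots=a_d=1$ was solved in [1, 9, 10], with sharp constants in [15, 3]. In two dimensions $\log L_c$ is known up to constants [12, 11, 8]. The range $r>a_2+\dots+a_d$ reduces to two dimensions [11, 5]. For general monotone automata, Balister, Bollobás, Morris and Smith [2] found the $j$ for which $\log_{(j)}L_c=p^{-\Theta(1)}$, but their theorem does not give the exponent.

In three dimensions, with ranges $a\le b\le c$, this leaves $c<r\le b+c$. Blanquicett solved $r=c+1$ and most cases of $r=c+2$ in [4], and the cases $c\ge a+b$ in [6]. For $c<a+b$, the paper [6] gives upper bounds and a conjecture. It poses this range, and the corresponding problem for $d\ge4$, as open problems.

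### New results

For $d=3$ and $c<r\le b+c$, put
$$s=r-c,\qquad m=r-a-b,\qquad s_0=\min(s,a).$$
Let $\alpha$ be the unique solution of $\alpha=\sum_{j=1}^{s_0}(j-\alpha)_+$. For $s_0=1,\dots,6$ it equals $\frac12,1,\frac53,\frac73,3,\frac{15}4$. Put
$$\gamma=s-s_0+\alpha,\qquad \tau=s_0+1-\lfloor\alpha\rfloor,$$
and define $\phi$ by the following table.

| | $a=b=c$ | $a<b=c$ | $b<c$ |
|---|---|---|---|
| $s\le a$ | $0$ | $1/\tau$ | $1+1/\tau$ |
| $s>a$ | does not occur | $0$ | $1+2/\tau$ |

**Theorem 1.** *For all $a\le b\le c$ and $c<r\le b+c$ we have $\log L_c\asymp B$, where*
$$B=\begin{cases}\max\{p^{-m}\ell^2,\ p^{-\gamma}\ell^{\phi}\}&\text{if } c<a+b,\\ p^{-s}&\text{if } c=a+b,\\ p^{-s}\ell^2&\text{if } c>a+b.\end{cases}$$

The last two lines are the main theorem of [6], which we reprove along the way. The first line settles all the open cases, with these consequences.

* Conjecture 1.3 of [6] concerns $s>a$. It is true when $b=c$.
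* For $b<c<a+b$ that conjecture predicts $\log L_c\asymp p^{-m}$, and this is always false. Even the exponent is wrong when $\alpha>c-b$. For ranges $(3,4,5)$ and $r=9$, the truth is $p^{-8/3}\ell^{5/3}$ rather than $p^{-2}$.
* The upper bounds for $s\le a$ in [6, Proposition 1.2] were believed to be tight. They have the right exponent. Their power of $\ell$ is too large when $1\le m<\alpha$, and when $a<b=c$ and $s\ge3$.

Next take any dimension $k\ge2$ and $r=a_k+1$. Write $a(J)=\sum_{j\in J}a_j$. A *bin* is a nonempty $J\subset[k-1]$ with $a(J)\le a_k$. It is *full* if $a(J)=a_k$, and *slack* otherwise. A *fractional packing* gives weights $y_J\ge0$ to the bins so that $\sum_{J\ni j}y_J\ge1$ for each $j<k$.

Let $\chi$ be the least total weight of a fractional packing. Let $\nu$ be the greatest total weight on slack bins among packings of total weight $\chi$.

**Theorem 2.** *For all $k\ge2$, all $a_1\le\dots\le a_k$ and $r=a_k+1$, we have $\log L_c\asymp B$, where*
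$$B=\begin{cases}p^{-1/\chi}\,\ell^{\nu/\chi}&\text{if }\nu<\chi,\\ p^{-1/\chi}\,\ell^{1+1/\chi}&\text{if }\nu=\chi.\end{cases}$$

For $k=3$ this formula gives the five cases of the main theorem of [4]. For unit ranges it gives the theorem of Aizenman and Lebowitz [1]. The ranges $(1,\dots,1,q)$ with $q<k$ give $B=p^{-q/(k-1)}$, so every rational exponent in $(0,1]$ occurs.

**Theorem 3.** *Let $(a_1,\dots,a_k;r)$ be a model from Theorem 1 or 2, with its function $B$. Let $d\ge k$ and $a_k\le a_{k+1}\le\dots\le a_d$. The $d$-dimensional model with threshold $r+a_{k+1}+\dots+a_d$ satisfies $\log_{(d-k+1)}L_c\asymp B$.*

A reduction of this kind is stated in [5, Corollary 1.2]. We give an independent proof for our models. We do not determine sharp constants, and the case $k\ge4$, $a_k+2\le r\le a_{k-1}+a_k$ remains open.

**Methods.** Theorem 1 rests on two new estimates. One bounds all the ways of nucleating a new layer on a face (Section 3). The other confines growth to a sparse set of planes (Section 4.2). Theorem 2 rests on a projection inequality and linear programming duality.

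## 2. Preliminaries

Constants $C$ (large) and $\kappa>0$ (small) depend only on the model and may change from line to line. They do not depend on the small constant $\varepsilon$, which is chosen after them. We assume that $p$ is small, and omit harmless rounding. Distances are in the sup norm.

Let $\rho$ be the largest range of the $d$-dimensional model. Let $K$ be a constant that is large in terms of $\rho$, and put
$$M=p^{-6\rho},\qquad C_0=2d\rho+1.$$

Call the model $(a_1,\dots,a_k;r)$ of Theorem 1 or 2 the *core*. To obtain Theorem 3, we prove the lower bounds in slightly greater generality. A *thickening* of the core is a model on $\mathbb Z^k\times F$, where $F\subset\mathbb Z^{d-k}$ is a fixed finite box, with ranges $a'_i\le\rho$ and threshold $r'$ satisfying
$$a_i'\ge a_i\quad(i\le k),\qquad r'=r+\sum_{i\le k}(a_i'-a_i).$$
Thus
$$r'-a'(J)\ge r-a(J)\qquad\text{for all }J\subset[k].\tag{1}$$
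In a thickening we identify a subset of $\mathbb Z^k$ with its product with $F$. A reader interested only in Theorems 1 and 2 can take $F$ to be a point and drop the primes on $a_i$ and $r$.

### Generated sets

Connectedness refers to the neighbour relation. The *width* $w_i(Y)$ is the $i$-th side length of the bounding box of $Y$.

Given a set of sites $V$, a finite $Y\subset V$ is *$V$-generated* if it can be ordered so that each of its sites is either a seed or has at least $r'$ neighbours that are earlier in $Y$ or outside $V$. When $V$ is the whole graph we say *generated*. A box is filled exactly when it is generated.

If $Y$ is $V$-generated and $V'\subset V$, then every component of $Y\cap V'$ is $V'$-generated. We use this throughout.

In Section 7 we deduce all three theorems from the following two propositions.

**Proposition A.** *In any thickening of the core, the probability that a given box with sides at most $n$ contains a connected generated set with some width at least $M$ is at most $Cn^ke^{-\kappa B}$.*

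**Proposition B.** *In the core there is a box $R_0\subset[M]^{k-2}$ such that $R_0\times[M]^2$ is filled with probability at least $e^{-CB}$.*

A *size function* is either a width, or the number of classes of a fixed partition of the sites that a set meets. The next lemma is a form of the Aizenman–Lebowitz lemma [1], and holds for any threshold.

**Lemma 4.** *Let $f_j$ be finitely many size functions, with caps $n_j\ge3\rho$. If $Y$ is connected and $V$-generated and $\max_jf_j(Y)/n_j\ge1$, then $Y$ has a connected $V$-generated subset $Y'$ with*
$$1\le\max_j f_j(Y')/n_j\le C_0.\tag{2}$$

*Proof.* Add the sites of $Y$ in order, and stop when some component $Y'$ first reaches a cap. This component is $V$-generated. It consists of the last site and at most $2d\rho$ earlier components, each adjacent to that site and below every cap. ∎

Call a connected generated set satisfying (2) a *droplet*. Our caps will always be reached by a connected set with some width at least $M$. So, to prove Proposition A, it suffices to show that a given site $o$ lies in a droplet with probability at most $e^{-\kappa\varepsilon B}$ for some fixed $\varepsilon>0$.

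For $J\subset[k]$, a *$J$-tube* is a set $\{x:x_j\in I_j\text{ for }j\in J\}$, where the $I_j$ are intervals of length greater than $\rho$. A site of a $J$-tube has at most $a'(J)$ neighbours outside it. A *$q$-cluster* is a set of $q$ seeds of diameter at most $r\rho$.

**Lemma 5.** *Let $V$ be a $J$-tube and $1\le q\le r-a(J)$. A connected $V$-generated set with at least $q$ sites contains a $q$-cluster.*

*Proof.* If all its sites are seeds, take $q$ connected ones. Otherwise, by (1), its first non-seed has at least $q$ seed neighbours in the set. ∎

A *slab normal to $e_i$* is an $\{i\}$-tube of thickness $K$. A connected subset of the slab *crosses* it if its $i$-th width is at least $K-2\rho$. Such a set has at least $r$ sites. If $Y$ is connected, the $i$-th side of its bounding box accommodates $\lfloor w_i(Y)/K\rfloor$ consecutive slabs $S$, and each is crossed by a component of $Y\cap S$.

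The *weight* of a finite family $\mathcal W$ of nonempty finite sets is $\sum_{W\in\mathcal W}p^{|W|}$. Harris's inequality gives
$$\mathbb P(\text{no }W\in\mathcal W\text{ is contained in }A)\ge\exp(-2\,\mathrm{weight}(\mathcal W)).\tag{3}$$
In particular, $n$ given sites contain no $q$-cluster with probability at least $e^{-Cnp^q}$. We also use the fact that, in a graph of bounded degree, at most $C^n$ connected sets of size at most $n$ contain a given vertex.

## 3. Nucleation on a face

In Sections 3–5 we have $k=3$. Put
$$\mu=s-a=r-a-c,\qquad u=s-\gamma=s_0-\alpha,\qquad t=\tau-2.$$
The definitions give
$$t<u\le t+1,\qquad \alpha=\sum_{h=0}^t(u-h),\qquad s\ge s_0=u+\alpha>2t.\tag{4}$$

The purely planar nucleation problem was solved, at the level of exponents, in [7]. We need a bound that is accurate up to constants and allows for help between layers. We begin with a deterministic lemma. All lines below are parallel to an axis.

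**Lemma 6.** *Let $\theta\ge3$, and let $z$ be a set of at most $\max(\theta,2\theta-4)$ sites. Suppose that $v\notin z$ has at least $\theta$ neighbours in $z$. Then there is a line $\Lambda\ni v$ such that every site outside $z\cup\Lambda$ has fewer than $\theta$ neighbours in $z\cup\Lambda$.*

*Proof.* A site off a line has at most one neighbour on it. If two sites are not collinear, at most two sites are collinear with both.

Suppose that $|z|\le2\theta-4$. Call a site *rich* if it has at least $\theta-1$ neighbours in $z$. A rich site not collinear with $v$ would force $|z|\ge\theta+(\theta-1)-2$, which is impossible. Two rich sites other than $v$, on different lines through $v$, have at most one common neighbour in $z$, because $v\notin z$. They too would force $|z|\ge2\theta-3$. So one line through $v$ contains all rich sites, and this line works.

The remaining case is $\theta=|z|=3$. If a line through $v$ contains two points of $z$, that line works. Otherwise $z=\{v+x,v+y,v+y'\}$, with $x,y,y'$ along different axes. Take the line through $v$ and $v+x$. The only site other than $v$ that can neighbour both $v+y$ and $v+y'$ is $v+y+y'$, and it has no neighbour on that line. ∎

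**Lemma 7.** *There is a constant $\eta\in(0,1/4)$ with the following property. Let $S$ be a slab normal to $e_i$. Let $U\subset S$ have projections on the other two axes of sizes at most*
$$n=\lambda p^{-\alpha}\quad\text{and}\quad n'=\lambda'p^{-\gamma},$$
*in either order, where $n\le n'$ and $\lambda,\lambda'\le p^{-\eta}$. The probability that no $S$-generated subset of $U$ crosses $S$ is at least*
$$\exp\big(-C\lambda\lambda'^{\,\tau-1}-Cp^\eta\big).$$
*If $a_i<c$, it is at least $1-Cp^\eta$.*

*Proof.* Call coordinate $i$ the *height*, with values in $[K]$ on $S$, and call the other two coordinates *horizontal*. Put $\sigma=s$ if $a_i=c$, and $\sigma=s+1$ otherwise. By (1), $r'-a_i'\ge\sigma$, and $r'-a_j'\ge s$ for $j=1,2,3$.

**Step 1: grouping the seeds.** Start from the singletons of $A\cap U$. Merge two groups whenever their horizontal bounding rectangles are within distance $4\rho$. Call the final groups *spots*. A group of $q$ seeds has horizontal diameter at most $4\rho(q-1)$.

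The *tower* $T_z$ of a spot $z$ is the set of sites of $S$ within horizontal distance $\rho$ of its rectangle. Distinct towers are more than $2\rho$ apart.

Two sets are *aligned* if they contain points that differ by at most $4\rho$ in at least one horizontal coordinate. Initially no spot is active. Activate spots one at a time for as long as possible, where $z$ may be activated if
$$|z|+\#\{\text{active spots aligned with }z\}\ge\sigma.$$
A *family* is a component of the active spots under alignment. The $h$-th spot activated in a family has at least $\sigma-h+1$ seeds.

Consider three bad events.

* **(B1)** Some spot has at least $2\sigma$ seeds.
* **(B2)** Some family has more than $t$ spots.
* **(B3)** Some family of $j+1\le t$ spots contains a spot with more than $\max(\theta,2\theta-4)$ seeds, where $\theta=\sigma-j$.

**Step 2: the probability of the bad events.** A *$j$-configuration* is a union of $j$ subsets of $U$ that are connected under alignment, each of horizontal diameter at most $16\rho\sigma$. The first subset can be chosen in $O(nn')$ ways, and each later one in $O(n')$ ways. So, for bounded $j$, the $j$-configurations with at least $N$ sites have weight
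$$O(nn'^{\,j}p^N).$$
We show that each bad event forces $A$ to contain a configuration from a collection of small weight.

On (B1), the first group to reach $2\sigma$ seeds has fewer than $4\sigma$, so it is a 1-configuration. Since $\alpha\le\gamma$, the weight is $O(nn'p^{2\sigma})=O(p^{2u-2\eta})$. From now on assume that (B1) fails.

On (B2), consider the first activation that creates a family of more than $t$ spots. The new spot $z$ joins families of sizes $j_1,\dots,j_q\le t$ with sum $D\ge t$, and $|z|\ge\sigma-D$. By discarding families we may assume that $D\le\sigma+t$, and both inequalities remain true. These spots form a $(D+1)$-configuration with at least $\sigma+\sum_{g=1}^q\sum_{h=1}^{j_g}(\sigma-h)$ seeds. The weight is at most
$$Cnn'p^\sigma\prod_{g=1}^q\prod_{h=1}^{j_g}n'p^{\sigma-h}\ \le\ Cn\prod_{h=0}^tn'p^{\sigma-h}\ =\ C\lambda\lambda'^{\,t+1}p^{(t+1)(\sigma-s)}.$$
The inequality holds because $D\ge t$, and because the factors $n'p^{\sigma-h}$ increase with $h$ and are at most $1$ for $h\le t$, once $\eta<u-t$. The equality follows from (4).

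On (B3), the other $j$ spots of the family contain at least $\sum_{h=1}^j(\sigma-h)$ seeds. The weight is therefore $O(p^{e-\tau\eta})$, where
$$e=\max(s-j+1,\,2s-2j-3)-\alpha-\gamma+\sum_{h=1}^j(u-h).$$
We claim that $e>0$. If $t\ge2$, then
$$e\ge2u-3+\sum_{h=1}^j(u-h-2).$$
Here $2u-3>1$. Only the term $h=t-1$ can be negative, and it exceeds $-1$.

If $t=1$, then $j=0$, and (4) gives $s_0\in\{3,4,5\}$. Now $e\ge\max(s_0+1,2s_0-3)-2\alpha$, which equals $\frac13,\frac13,1$ in the three cases. If $t=0$, then (B3) cannot occur.

For small $\eta$, (3) shows that no bad event occurs with at least the probability claimed in the lemma. We now assume that none occurs and rule out a crossing.

**Step 3: a closed set.** Let $z$ be an active spot in a family of $j+1\le t$ spots, and put $\theta=\sigma-j$. By (4), $\theta\ge3$. If a site of $S\setminus z$ has at least $\theta$ neighbours in $z$, let $\Lambda_z$ be the line given by Lemma 6. Otherwise put $\Lambda_z=\emptyset$.

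Call the heights in $(\rho,K-\rho]$ *inner*. Put $\Lambda'_z=\Lambda_z$ if $\Lambda_z$ is horizontal and its height is not inner. Otherwise put $\Lambda'_z=\Lambda_z\cap T_z$. Define
$$X=(A\cap U)\cup\bigcup_{z\text{ active}}\Lambda_z'.$$
We claim that each $v\in S\setminus X$ has fewer than $r'$ neighbours in $X\cup S^c$. Note that if $v$ has a neighbour in $\Lambda'_z$, then $v$ is within $2\rho$ of a seed of $z$ in a horizontal coordinate that is constant along $\Lambda_z$.

Suppose first that $v$ has a neighbour in a spot $z_0$. Then $v\in T_{z_0}$, so $v\notin\Lambda_{z_0}$, and $v$ has no neighbour in another tower. It has at most one neighbour in each other $\Lambda'_z$, and it has one only if $z$ is aligned with $z_0$.

* If $z_0$ is inactive, the activation rule shows that $v$ has fewer than $\sigma$ neighbours in $X$.
* If $z_0$ is active, $v$ has at most $(\theta-1)+j<\sigma$ neighbours in $X$.

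Since $v$ has at most $a_i'$ neighbours in $S^c$, the claim holds for $v$.

Suppose next that $v$ has no neighbour in a spot. The spots $z$ for which $v$ has a neighbour in $\Lambda'_z$ fall into two classes, one for each horizontal coordinate. Each class is pairwise aligned, so there are at most $2t$ such spots.

Each of them contributes one neighbour, unless $v\in\Lambda_z\setminus\Lambda'_z$. This exception occurs for at most one $z$, because towers are more than $2\rho$ apart. When it occurs, $v$ has an inner height, so it has no neighbour in $S^c$, and the horizontal segment $\Lambda'_z$ lies on one side of $v$. In both cases $v$ has at most $\max_{j\le3}a'_j+2t<r'$ neighbours in $X\cup S^c$, by (4). This proves the claim.

**Step 4: no crossing.** By the claim and induction along the ordering, every $S$-generated $Z\subset U$ lies in $X$. Suppose that $Z$ crosses $S$. It then contains a path, within the inner heights, from height at most $2\rho+1$ to height at least $K-2\rho$.

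At inner heights $X$ lies in the union of the towers, and $X\cap T_z\subset z\cup\Lambda_z$ (with $\Lambda_z=\emptyset$ for inactive $z$). So the path stays in one tower $T_z$.

Since $|z|<2\sigma$ and $K$ is large, the path passes through an interval $I$ of $\rho+1$ inner heights that avoids $z$, and also avoids $\Lambda_z$ unless $\Lambda_z$ is parallel to $e_i$. Let $v$ be the earliest site of $Z\cap T_z$ with height in $I$. It is not a seed, it has no neighbour in $S^c$, and it has no neighbour in $X$ at its own height. Its earlier neighbours in $Z$ therefore have heights outside $I$. There are at most $a_i'<r'$ of these, a contradiction. ∎

## 4. Proposition A in three dimensions

We prove two separate bounds. Together they give Proposition A for the $B$ of Theorem 1. Note that $m-s=c-a-b$, and that the term $p^{-m}\ell^2$ is irrelevant if $m\le0$.

### 4.1. The terms $p^{-m}\ell^2$, $p^{-s}$ and $p^{-s}\ell^2$

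Assume that $m\ge1$. As in the beams process of [4], we project along $e_3$. We then protect squares by their four corners, an idea from polluted bootstrap percolation [14]. Choose parameters as follows.

| | $D$ | $N$ | $W$ |
|---|---|---|---|
| $m<s$ | $p^{-1/8}$ | $\varepsilon p^{-m}\ell$ | $\varepsilon p^{-m}\ell$ |
| $m=s$ | $K$ | $\varepsilon p^{-s}$ | $\varepsilon p^{-s}$ |
| $m>s$ | $K$ | $\varepsilon p^{-s}\ell$ | $p^{-s-1/2}$ |

Partition $\mathbb Z^2$ into $D\times D$ *cells*. We use two size functions: the number of cells met by the projection of $Y$, with cap $N$, and $w_3$, with cap $W$.

A droplet $Y\ni o$ lies in $\Gamma\times I$, where $I$ is a fixed interval of length $O(W)$ and $\Gamma$ is the union of the cells that the projection of $Y$ meets. There are at most $C^N$ choices for $\Gamma$.

If $w_3(Y)\ge W$, then by Lemma 5 each of $\lfloor W/K\rfloor$ consecutive slabs contains an $s$-cluster above $\Gamma$. The total probability of this is at most
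$$C^NW\big(1-e^{-CND^2p^s}\big)^{\lfloor W/K\rfloor}.\tag{5}$$

Otherwise $\Gamma$ contains at least $N$ cells. For a cell $Q$, let $Q_j$ be $Q$ enlarged by $j$ on every side. Call $Q$ *shielded* if both of the following hold:

* $Q_D\times I$ contains no $(m+1)$-cluster;
* for some $j\in[D/2,D]$, none of the four $2\rho\times2\rho$ corner squares of $Q_j$, multiplied by $I$, contains an $m$-cluster.

We claim that no cell of $\Gamma$ is shielded. Suppose that $Q$ is, put $V=Q_j\times\mathbb Z$, and let $Z$ be a component of $Y\cap V$ meeting $Q\times I$. Either $Z=Y$, or $Z$ comes within $\rho$ of $V^c$. In both cases $|Z|>m$, so $Z$ does not consist entirely of seeds.

Consider the first non-seed of $Z$. If it has neighbours outside $V$ in both directions 1 and 2, then by (1) it has $m$ seed neighbours above a corner square. Otherwise it has at least $r-b\ge m+1$ seed neighbours in $Z$. Both are excluded, which proves the claim.

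Values of $j$ spaced $2\rho$ apart have disjoint corner squares. So a cell is unshielded with probability at most
$$q=CD^2Wp^{m+1}+\big(1-e^{-CWp^m}\big)^{\lfloor D/4\rho\rfloor}.$$
Among any $N$ cells, at least $N/9$ have disjoint enlargements $Q_D$. This case therefore has total probability at most $C^Nq^{N/9}$.

For small $\varepsilon$ we get the following bounds.

* If $m<s$, then $q\le p^{1/2}$ and $CND^2p^s\le p^{1/2}$. Both probabilities are at most $\exp(-\kappa\varepsilon p^{-m}\ell^2)$.
* If $m=s$, then $q\le C\varepsilon$ and $ND^2p^s\le C\varepsilon$. Both are at most $\exp(-\varepsilon p^{-s})$.
* If $m>s$, then $q\le Cp^{1/2}$, and (5) is at most $C^NW\exp(-\kappa p^{C\varepsilon}W)$. Both are at most $\exp(-\kappa\varepsilon p^{-s}\ell^2)$.

### 4.2. The term $p^{-\gamma}\ell^\phi$

Put $\beta=\varepsilon p^{-\gamma}\ell^\phi$. Let $\omega=1$ if $b=c$, and $\omega=p^{\eta/4}$ if $b<c$. Call direction $j$ *easy* if $a_j=c$, and *hard* otherwise. Define
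$$(\omega_j,n_j)=\begin{cases}(\omega,\ \beta/\omega^2)&\text{if $j$ is easy},\\ (\ell,\ \beta/\ell)&\text{if $j$ is hard}.\end{cases}$$

We use the three widths as size functions, with caps $n_j$. There are only polynomially many (in $1/p$) possible bounding boxes of a droplet $Y\ni o$. Fix one, $R$, and a direction $i$ with $w_i(R)\ge n_i$. Fix $\lfloor n_i/K\rfloor$ disjoint slabs normal to $e_i$ within the $i$-th side of $R$. We must show that $R$ is the bounding box of a droplet with probability at most $e^{-\kappa\beta}$.

If $s\le a$, put $U=R$. If $s>a$, put
$$T=\begin{cases}\varepsilon p^{-\mu}&\text{if }b=c,\\ \varepsilon p^{-\mu}\ell^2&\text{if }b<c,\end{cases}\qquad U=\{x\in R:x_1\in H\},$$
where $H$ is any fixed set of at most $\beta/T$ integers. Call a slab $S$ a *gap* if no $S$-generated subset of $U\cap S$ crosses it.

**Lemma 8.** *With probability at least $1-e^{-\kappa\beta}$, at least $\kappa\beta/\omega_i$ of the slabs are gaps.*

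*Proof.* If $s>a$ and $i=1$, then $i$ is hard and at most $\beta/T=o(n_1)$ slabs meet $U$. All the others are gaps.

In every other case Lemma 7 applies to $U\cap S$, and the slabs are gaps independently. If $i$ is hard, at least half of them are gaps, except with probability at most $2^{n_i}(Cp^\eta)^{n_i/3K}\le e^{-\kappa\beta}$.

If $i$ is easy, we may use the following values in Lemma 7.

| case | $\lambda$ | $\lambda'$ |
|---|---|---|
| $a=b=c$ | $C_0\varepsilon$ | $C_0\varepsilon$ |
| $a<b=c$, $s\le a$ | $C_0\varepsilon\ell^{1/\tau-1}$ | $C_0\varepsilon\ell^{1/\tau}$ |
| $b=c$, $s>a$ | $1$ | $C_0\varepsilon$ |
| $b<c$, $s\le a$ | $C_0\varepsilon\ell^{1/\tau}$ | $C_0\varepsilon\ell^{1/\tau}$ |
| $b<c$, $s>a$ | $\ell^{2/\tau-1}$ | $C_0\varepsilon\ell^{2/\tau}$ |

So $\lambda\lambda'^{\,\tau-1}$ is at most $C\varepsilon$ if $b=c$, and at most $C\varepsilon\ell$ if $b<c$. For small $\varepsilon$, each slab is a gap with probability at least $\omega/2$. The expected number of gaps is at least $\kappa\beta/\omega$, and Chernoff's inequality finishes the proof. ∎

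If $s\le a$ we are done, because no slab is a gap when $Y$ exists. Assume from now on that $s>a$, so that $m\ge\mu\ge1$. We show that in most slabs $Y$ is confined to a small set of planes $x_1=\text{const}$.

Let $K_1=720K\rho$ and $V_x=\{y:|y_1-x|\le K_1\}$. Define the *norm* of a set $P$ by $\|P\|=\max_j\omega_jw_j(P)$. A box $P\subset R$ is a *patch* if

* $\|P\|\le C_0T$,
* its longest side is at least $K_1/2$, and
* it is the bounding box of a connected $V_x$-generated set for some $x$.

This event depends only on $A\cap P$.

**Lemma 9.** *A box $P$ is a patch with probability at most $M^{-6}e^{-\kappa\|P\|}$.*

*Proof.* Apply Lemma 5 to the intersections of $V_x$ with slabs. If $P$ is a patch, each of $\lfloor w_j(P)/K\rfloor$ disjoint slabs normal to $e_j$ contains, within $P$, a seed if $j=1$, an $m$-cluster if $j=2$, and a $\mu$-cluster if $j=3$.

Let $n$ be the longest side of $P$. If $n\le p^{-1/4}$, the probability is at most
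$$(Cn^2p)^{\lfloor n/K\rfloor}\le p^{n/5K}\le M^{-6}e^{-\ell n/10K},$$
using $n\ge K_1/2$. This suffices, since $\|P\|\le\ell n$.

If $n>p^{-1/4}$, then $\|P\|\ge p^{-1/8}$, so the factor $M^{-6}$ can be absorbed. Since $w_1(P)$ is bounded, the norm is attained at some $j\in\{2,3\}$.

Suppose that $j$ is easy. The clusters required have size $\mu$. The other of $w_2(P),w_3(P)$ is at most $C_0\varepsilon p^{-\mu}$ if $b=c$, and at most $C_0\varepsilon p^{-\mu}\ell$ if $b<c$. By (3), each slab lacks its cluster with probability at least $\omega/2$. This gives the bound $e^{-\kappa\omega w_j(P)}$.

Suppose that $j$ is hard. Then $j=2$, $m\ge\mu+1$ and $w_3(P)\le C_0T/\omega$. Each slab contains its cluster with probability at most $p^{1/2}$. This gives the bound $e^{-\kappa\ell w_2(P)}$. ∎

There are at most $M^6$ boxes in $R$, and disjoint boxes are patches independently. Summing over all collections of disjoint boxes gives
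$$\mathbb P(\text{some disjoint patches have total norm}\ge y)\le(1+M^{-6})^{M^6}e^{-\kappa y}\le3e^{-\kappa y}.\tag{6}$$

Let $H$ now be the random set of those $x$ in the first side of $R$ for which $V_x$ contains a patch of norm at least $T$. If $|H|>\beta/T$, there are disjoint patches of total norm at least $\beta/(2K_1+1)$. By (6), we may therefore assume that $|H|\le\beta/T$.

There are at most $M^{1+\beta/T}=e^{o(\beta)}$ such sets $H$. By Lemma 8 and a union bound, we may also assume that there are at least $\kappa\beta/\omega_i$ gaps for the actual $H$.

Suppose that the droplet $Y$ exists. Each gap $S$ is crossed by a component of $Y\cap S$, so it contains a site $v\in Y$ with $v_1\notin H$. Let $Z$ be the component of $v$ in $Y\cap V_{v_1}$. Since $v_1\notin H$, Lemma 4 with caps $T/\omega_j$ shows that $\|Z\|<T$. Since $\|Y\|\ge\beta>T$, we have $Z\ne Y$. So $Z$ has a neighbour outside $V_{v_1}$, and $w_1(Z)\ge K_1-\rho$. The bounding box of $Z$ is therefore a patch.

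Thus every gap meets a patch, and the projections of the patches on axis $i$ cover at least $\kappa\beta/\omega_i$ integers. Any finite collection of intervals has a pairwise disjoint subcollection covering at least half of its union. Hence there are disjoint patches of total norm at least $\kappa\beta/2$. By (6), this has probability at most $e^{-\kappa\beta}$, with a smaller $\kappa$. This proves Proposition A for Theorem 1. ∎

## 5. Proposition B in three dimensions

Say that a growth step *costs* at most $x$ if it succeeds on an increasing event of probability at least $e^{-x}$. By Harris's inequality, costs add. Put $f(x)=-\log(1-e^{-x})$. This function is decreasing, is at most $\log(1+1/x)$, and is at most $2e^{-x}$ for $x\ge1$.

A *run* is a set of consecutive seeds on a line. Put
$$Q_\sigma(n)=\prod_{q=1}^\sigma\min(1,np^q).$$
By (4), for $\lambda\ge1$ at most polylogarithmic in $1/p$, and for $x\le1$,
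$$Q_s(\lambda p^{-\gamma})=\lambda^{\tau-1}p^\alpha,\qquad Q_s(xn)\ge x^sQ_s(n).\tag{7}$$
The next lemma uses the staircase of runs from [6].

**Lemma 10.** *Suppose that an $n_1\times n_2\times n_3$ box with sides at least $K$ is infected. Let $\{i,j\}=\{2,3\}$ and $\sigma=r-a_i$. Increasing $n_i$ by one costs at most*
$$f\big(\kappa n_1Q_\sigma(n_j)\big)+\mathbf 1_{\sigma>a}\,n_1f\big(\kappa n_jp^{\sigma-a}\big).\tag{8}$$
*It also costs at most $n_1f(\kappa n_jp^\sigma)$.*

*Proof.* The new layer consists of $n_1$ lines in direction $j$, and $\sigma\le a_j$. A line with $h$ infected neighbouring lines in the layer becomes infected if it has a run of $(\sigma-h)_+$ seeds. A line has a run of $q\le\sigma$ seeds with probability at least $1-e^{-\kappa n_jp^q}$. Requiring a run of $\sigma$ in every line gives the second bound.

For (8), require that some $\sigma$ consecutive lines have runs of $\sigma,\sigma-1,\dots,1$ seeds, and that every line has a run of $(\sigma-a)_+$ seeds. Those $\sigma$ lines become infected in turn, and then so do all the others. There are $\lfloor n_1/\sigma\rfloor$ independent chances to meet the first requirement. ∎

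Fix a large constant $C_1$. The first term of (8) is always $O(\ell)$. For $n_1\le M$, the second is at most $1/M$ once $n_j\ge C_1\ell p^{-(\sigma-a)}$. Here $\sigma-a$ equals $\mu$ for $i=3$, and $m$ for $i=2$.

Call a box *ripe* if $n_1Q_s(n_2)\ge C_1\ell$ and, in case $\mu\ge1$, also $n_2\ge C_1\ell p^{-\mu}$. Also call it ripe if $n_2\ge C_1\ell p^{-s}$. From a ripe box we can increase $n_3$ to $M$, and then $n_2$ to $M$, at cost $O(1)$. So it suffices to fill a ripe box at cost $O(B)$.

**Case $c>a+b$.** Take a $K\times C_1\ell p^{-s}\times K$ box of seeds.

**Case $c=a+b$.** Here $m=s$. Put $n_1=p^{-1/2}$ and $h_0=C_1\ell p^{1-s}$. Take an $n_1\times h_0\times K$ box of seeds and increase $n_3$ to $n_1h_0$. Since $\mu\le s-1$, this costs $O(n_1h_0\ell)=o(p^{-s})$.

For $h_0\le n\le C_1\ell p^{-s}/n_1$ we have $Q_s(n)=np^s$. Passing from $(n_2,n_3)=(n,n_1n)$ to $(n+1,n_1(n+1))$ costs at most
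$$C\ell+2n_1f(\kappa n_1np^s).$$
Since $f$ is integrable, the sum over $n$ is $O(p^{-s})$. The final box is ripe.

**Case $b<c<a+b$.** Put $h_0=K$ if $s\le a$, and $h_0=C_1\ell p^{-\mu}$ if $s>a$. Put $h=C_2p^{-\gamma}\ell^{\phi-1}$ and $n_1=h/h_0$, where $C_2$ is a large constant.

Take an $n_1\times h_0\times K$ box of seeds. If $m\ge1$, increase $n_3$ to $C_1\ell p^{-m}$. Then increase $n_2$ to $h$. Each step costs $O(\ell)$, so the total is $O(h\ell+p^{-m}\ell^2)=O(B)$. By (7),
$$n_1Q_s(h)=C_2^\tau\,\ell^{(\phi-1)\tau}p^{-\mu_+}/h_0\ge C_1\ell,$$
so the box is ripe.

**Case $b=c$.** Here $m=\mu<\gamma$ and $B=p^{-\gamma}\ell^\phi$. Put $n_1=1/Q_s(B)$. By (7),
$$n_1=\begin{cases}B&\text{if }a=c,\\ B/\ell&\text{if }a<c\text{ and }s\le a,\\ Bp^\mu&\text{if }s>a.\end{cases}$$

If $a<c$, take an $n_1\times K\times K$ box of seeds, at cost $O(B)$. Increase $n_2$ and $n_3$ alternately up to $C_1B\ell$. By (7), $n_1Q_s(xB)\ge\min(x^s,x)$ in this range. So the first terms of (8) sum to $O(B)$. The second terms are present only if $s>a$, and they sum to $O(n_1p^{-\mu})=O(B)$. The final box is ripe.

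If $a=c$, first grow a cube from side $K$ to side $B$. By symmetry, (8) applies in all three directions, with no second term. Since $nQ_s(n)\ge(n/B)^{s+1}$ for $n\le B$, the cost is $O(B)$. Then increase $n_2$ and $n_3$ as before.

This proves Proposition B for Theorem 1. ∎

## 6. The threshold $a_k+1$

Write $\pi_J$ for projection onto the coordinates in $J$.

### 6.1. Proposition A

We use the weighted Loomis–Whitney inequality, a special case of Finner's inequality [13]. For every fractional packing $y$ and every finite $\Gamma\subset\mathbb Z^{k-1}$,
$$|\Gamma|\le\prod_J|\pi_J\Gamma|^{y_J}.\tag{9}$$

Let $Y$ be connected and generated, with $|Y|\ge2$. Let $J$ be a bin or $\{k\}$. For $v\in Y$, consider the tube $\{x:|x_j-v_j|\le\rho\text{ for }j\in J\}$. The component of $v$ in the intersection of $Y$ with this tube has at least two sites. We can choose $\kappa|\pi_JY|$ disjoint tubes of this kind. Lemma 5 therefore gives:

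> (∗) $Y$ contains at least $\kappa|\pi_JY|$ seeds. If $J$ is slack, it contains at least $\kappa|\pi_JY|$ disjoint 2-clusters.

By a first moment bound, a fixed set $\Omega$ contains $n$ disjoint $q$-clusters with probability at most $(C|\Omega|p^q/n)^n$.

**Case $\nu<\chi$.** Use the size functions $|\pi_JY|$, with cap $B/\ell$ for slack bins, and cap $\varepsilon B$ for full bins and for $\{k\}$.

The projections of a droplet $Y\ni o$ are connected, so there are at most $e^{C\varepsilon B}$ choices for all of them together. Fix a choice, and let $\Omega$ be the set of sites whose projections all lie in the chosen sets. Then $Y\subset\Omega$. Apply (9) with an optimal packing of slack weight $\nu$:
$$|\Omega|\le C\varepsilon B\,(B/\ell)^\nu(\varepsilon B)^{\chi-\nu}=C\varepsilon^{1+\chi-\nu}B/p.$$
Since $Y$ reaches a cap, (∗) shows that $\Omega$ contains $\kappa\varepsilon B$ seeds or $\kappa B/\ell$ disjoint 2-clusters. The total probability is at most
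$$e^{C\varepsilon B}\Big[(C\varepsilon^{\chi-\nu})^{\kappa\varepsilon B}+(Cp\ell)^{\kappa B/\ell}\Big]\le e^{-\varepsilon B}$$
for small $\varepsilon$.

**Case $\nu=\chi$.** Some optimal packing now uses only slack bins. Use $|\pi_JY|$ for slack $J$, with cap $\varepsilon B/\ell$, and $w_k$, with cap $W=Bp^{-1/2}$.

There are $e^{o(B)}$ choices for these projections and for the $k$-th side $I$ of the bounding box. By (9), each choice confines $Y$ to a set $\Gamma\times I$ with
$$|\Gamma|\le C(\varepsilon B/\ell)^\chi\le C\varepsilon\ell/p.$$
If a slack cap is reached, (∗) bounds the probability by $(C\ell^2p^{1/2})^{\kappa\varepsilon B/\ell}$. If $w_k(Y)\ge W$, each of $\lfloor W/K\rfloor$ slabs contains a seed above $\Gamma$, which has probability at most $(1-p^{C\varepsilon})^{\lfloor W/K\rfloor}$. For small $\varepsilon$, both bounds are at most $e^{-\kappa\varepsilon B}$. ∎

### 6.2. Proposition B

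We first bound the cost of filling a general box. Until the last step of the proof, all side lengths lie in $\{K,2K,4K,\dots\}$.

Consider a model of dimension $q\le k$ with ranges at most $\rho$ and threshold $\theta$, and a box $R$ with sides $n_j$. Put $n_J=\prod_{j\in J}n_j$ and $\xi=1/(2k)$. For $J\subset[q]$, including $J=\emptyset$, define
$$\psi_J(R)=\begin{cases}\ell\,n_J&\text{if }a(J)\le\theta-2,\\ n_J\,(p\,n_{[q]\setminus J})^{-\xi}&\text{if }a(J)=\theta-1,\\ 0&\text{if }a(J)\ge\theta.\end{cases}$$

**Lemma 11.** *(i) Filling $R$ costs at most $C\sum_J\psi_J(R)$.*

*(ii) If $R$ is infected, doubling its $i$-th side costs at most $C\sum_{J\ni i}\psi_J(R)$.*

*Proof.* We use induction on $q\ge0$. For (ii), apply (i) in dimension $q-1$, with threshold $\theta-a_i$, to each of the $n_i$ new layers.

Part (i) is trivial if $\theta\le0$. If $\theta=1$, one seed suffices, and the cost is at most $f(p|R|)\le C\psi_\emptyset(R)$.

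If $\theta\ge2$, let $R_h$ have sides $\max(2^{-h}n_j,K)$. Start from a cube $[K]^q$ of seeds, at cost $C\psi_\emptyset(R)$. Then, for decreasing $h$, pass from $R_{h+1}$ to $R_h$ by doubling sides.

When side $i$ is doubled at stage $h$, the current box $R'$ has $i$-th side $2^{-h-1}n_i$. Each other side $j$ lies between $2^{-h-1}n_j$ and $n_j$. So, for $J\ni i$,
$$\psi_J(R')\le2^{-(h+1)(1-k\xi)}\psi_J(R)=2^{-(h+1)/2}\psi_J(R).$$
Apply (ii) and sum over $h$. ∎

Return to the core, where $\theta=a_k+1$. The term $\psi_J$ is nonzero only if $J$ is empty, a bin, or $\{k\}$.

We choose the cross-section by duality. Give full bins price $1+\delta$ and slack bins price $1$. The polyhedron of fractional packings has finitely many vertices. So there is $\delta_0>0$ such that the least total price is $\chi+\delta(\chi-\nu)$ for $0\le\delta\le\delta_0$. By linear programming duality there are $x_j(\delta)\ge0$ with
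$$\sum_{j<k}x_j=\chi+\delta(\chi-\nu),\qquad\sum_{j\in J}x_j\le\begin{cases}1&\text{if $J$ is slack},\\ 1+\delta&\text{if $J$ is full}.\end{cases}$$
By interpolating between solutions at $0$ and $\delta_0$, we may take $x(\delta)$ affine in $\delta$.

For $N'=N^{1+\delta}$ with $0\le\delta\le\delta_0$, let $\Gamma(N,N')\subset\mathbb Z^{k-1}$ be a box with sides $n_j\asymp N^{x_j(\delta)}$. Then
$$n_J\le CN\ \ (J\text{ slack}),\qquad n_J\le CN'\ \ (J\text{ full}),\qquad|\Gamma|\asymp N^\nu N'^{\,\chi-\nu}.$$
Changing $N$ and $N'$ by bounded factors changes every side by a bounded factor. All our boxes lie in $[M]^k$ and are placed at a common corner of it.

It suffices to infect, at cost $O(B)$, a box $\Gamma\times[W]$ with $p|\Gamma|\ge C_1\ell$ for a large constant $C_1$. Indeed, with high probability every layer $\Gamma\times\{x\}$ with $x\le M$ then contains a seed, so the box extends to length $M$. With high probability every line of $[M]^k$ in direction $k$ contains a run of $\rho$ seeds. Since $r-a_j\le a_k$ for all $j$, the box then extends to the whole of $[M]^k$.

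**Case $\nu=\chi$.** Take $N=N'\asymp W$ to be a large constant times $(\ell/p)^{1/\chi}$. Lemma 11(i) gives cost $O(\ell N)=O(B)$.

**Case $\nu<\chi$.** We pass through a sequence of boxes, which need not be nested. Put $g=(1+\nu)/(\chi-\nu)$ and $G=g+(g+1)/\xi$, and let
$$N_h=2^{-h}B/\ell,\qquad N'_h=2^{gh}B,\qquad W_h\asymp2^{Gh}B,\qquad\Gamma_h=\Gamma(N_h,N'_h).$$
Then $p|\Gamma_h|\asymp2^h$. We stop when $2^h$ is a large multiple of $\ell$, so $N_h\le N_h'\le N_h^{1+\delta_0}$ throughout.

By Lemma 11(i), filling $\Gamma_0\times[W_0]$ costs $O(B)$. Suppose that $\Gamma_h\times[W_h]$ is infected. A bounded number of doublings in the first $k-1$ directions gives a box containing $\Gamma_{h+1}\times[W_h]$. By Lemma 11(ii), these cost at most
$$C\big(\ell N_h+N'_h(N'_h/W_h)^\xi\big)\le C2^{-h}B.$$
Extending $\Gamma_{h+1}\times[W_h]$ to length $W_{h+1}$ needs one seed in each layer, so it costs at most $W_{h+1}f(\kappa2^h)$. Both costs sum over $h$ to $O(B)$. ∎

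## 7. Proofs of Theorems 1–3

Theorems 1 and 2 are the case $d=k$ of Theorem 3, which we now deduce from Propositions A and B. Put $r_j=r+a_{k+1}+\dots+a_j$.

### 7.1. The lower bound

We use the slicing idea of Cerf, Cirillo and Manzo [9, 10]. Work in $\mathbb Z^d$ with threshold $r_d$.

A *$j$-domain* is a product, in any order, of $j$ copies of $\mathbb Z$ (the *free* directions) and $d-j$ intervals of length $\rho+1$. A box is *$V$-spanned* if it is the bounding box of a connected $V$-generated set. This event depends only on the seeds in the box. The *length* of a box is its longest side.

The threshold $r_d$ exceeds the sum of any $d-k+1$ ranges. So if $V$ is a $j$-domain with $j\ge k$, every $V$-spanned box contains a seed. So does its intersection with each slab that is normal to a free direction and lies within its extent.

**Claim.** *For $k\le j\le d$ there are a constant $\zeta>0$ and scales $N_j,E_j$ with the following property. For every $j$-domain $V$, a box of length $n\le C_0N_j$ is $V$-spanned with probability at most $e^{-n^\zeta}$, and at most $e^{-E_j}$ if $n\ge N_j$. Moreover $E_k\asymp B$ and $\log E_{j+1}\asymp E_j$.*

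*Base case.* Take $N_k=M$. A set generated in a $k$-domain is generated in a thickening of the core: subtract the ranges of the bounded directions from the threshold, and list the free directions in increasing order. So Proposition A gives the second bound with $E_k=\kappa B$.

For the first bound, put $n_*=p^{-1/(2d)}$.

* For bounded $n$, the probability is at most $n^dp$.
* For larger $n\le n_*$, it is at most $(n^dp)^{\lfloor n/K\rfloor}\le e^{-n}$.
* For $n_*<n\le C_0M$, Lemma 4 gives a spanned sub-box of length between $n_*/C_0$ and $n_*$. The probability is at most $n^{2d}e^{-n_*/C_0}$, which is at most $e^{-n^\zeta}$ for small $\zeta$.

*Induction step.* Put $N_{j+1}=\exp(E_j/4d)$. Let $V$ be a $(j+1)$-domain and $P$ a box of length $n\le C_0N_{j+1}$. Bounded $n$ is handled as before, so assume that $n$ is large.

Slice $V$ into $j$-domains across the longest side of $P$. Call a slice $V'$ *heavy* if $P$ contains a $V'$-spanned box of length in $[N_j,C_0N_j]$. Slices are heavy independently, each with probability at most $n^{2d}e^{-E_j}\le n^{-2}$. So at least $\sqrt n$ slices are heavy with probability at most $n^{-\sqrt n}$.

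Otherwise some consecutive non-heavy slices have total thickness at least $\sqrt n/2$. If $Y$ spans $P$, a path in $Y$ travels distance at least $\sqrt n/3$ within them. Cover the path by the bounding boxes of the components of $Y$ in the individual slices. By Lemma 4, these boxes have length less than $N_j$.

Take a shortest chain $P_1,\dots,P_q$ of these boxes joining the two ends of the path, with consecutive boxes within distance $\rho$. Non-consecutive boxes are disjoint. The lengths $x_h$ satisfy $\sum x_h\ge\kappa\sqrt n$, and hence $\sum x_h^\zeta\ge\kappa n^{\zeta/2}$.

Put $\vartheta(x)=\min(x^dp,e^{-x^\zeta})$. Using independence separately for the odd and the even boxes, a given chain is spanned with probability at most
$$\prod_h\vartheta(x_h)^{1/2}\le e^{-\kappa n^{\zeta/2}}\prod_h\vartheta(x_h)^{1/4}.$$
There are at most $n^d\prod_h(Cx_h)^{3d}$ chains with given lengths. By dominated convergence, $\sum_x(Cx)^{3d}\vartheta(x)^{1/4}\le1/2$ for small $p$. So $P$ is $V$-spanned with probability at most
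$$n^{-\sqrt n}+n^de^{-\kappa n^{\zeta/2}}\le e^{-n^{\zeta/3}}.$$
Taking $E_{j+1}=N_{j+1}^{\zeta/3}$ proves the claim.

Now take $j=d$. If $L\le N_d$, then $[L]^d$ is filled with probability at most $e^{-1}$. If $N_d\le L\le\exp(E_d/4d)$, Lemma 4 bounds this probability by $L^{2d}e^{-E_d}=o(1)$. Hence $\log L_c\ge E_d/4d$, and $\log_{(d-k+1)}L_c\ge\kappa B$.

### 7.2. The upper bound

We use induction on the dimension, in the manner of Schonmann [16]. Say that a model *fills from scale* $Z\ge M$ if, for some constant $\zeta>0$, every cube of side $n\ge Z$ fails to be filled with probability at most $e^{-n^\zeta}$.

Consider a model of dimension $h+q$ with $q\ge2$, and call its last $q$ directions *long*. The *face model* for a long direction $i$ uses the other $q-1$ long directions, with the threshold reduced by $a_i$.

**Lemma 12.** *Suppose that all face models fill from scale $Z$, and that $R_0\times[Z]^q$ is filled with probability at least $e^{-E}$ for some box $R_0\subset[Z]^h$. Put $Z'=\max(Z^2,e^{4E})$. Then there is a constant $\zeta'>0$ such that, for every $q$-dimensional box $P$ with shortest side $n\ge Z$ and longest side $N\ge Z'$,*
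$$\mathbb P(R_0\times P\text{ is not filled})\le N^Ce^{-n^{\zeta'}}.\tag{10}$$
*In particular, the model fills from scale $Z'$.*

*Proof.* Growing from $R_0\times[x]^q$ to $R_0\times[x+1]^q$ requires at most $Cx^h$ cubes of side $x$ to be filled in face models. Since $\sum_{x\ge Z}Cx^he^{-x^\zeta}\le1/2$, every box $R_0\times[x]^q$ with $x\ge Z$ is filled with probability at least $e^{-E}/2$.

Take $x=\min(n,\sqrt N)$. The box $R_0\times P$ contains $\lfloor\sqrt N\rfloor$ disjoint copies of $R_0\times[x]^q$. One of them is filled, except with probability $\exp(-N^{1/4}/3)$.

Except with probability $N^Ce^{-x^\zeta}$, every $(q-1)$-dimensional cube of side $x$ in $R_0\times P$ along long directions is filled in its face model. The infected copy can then be moved one step at a time to cover $R_0\times P$. Since $x\ge\sqrt n$, this gives (10). For the last assertion, cover a cube of side $n$ by translates of $R_0\times[n]^q$. ∎

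Put $M_1=M$ and $M_q=\exp(M_{q-1}^{q+1})$. Consider $q$-dimensional models with ranges at most $\rho$ and threshold at most the sum of the ranges. Each of them fills from scale $M_q$. For $q=1$, a run of $\rho$ seeds suffices. For $q\ge2$, apply Lemma 12 with $h=0$ and $Z=M_{q-1}$, starting from a cube of seeds. This also gives (10) for these models whenever $n\ge M_{q-1}$ and $N\ge M_q$.

Define $L_k=e^{CB}$ and $L_j=\exp(4L_{j-1}^{j+1})$. By induction, $M_{j-k+1}=L_j^{o(1)}$. We show that the model $(a_1,\dots,a_j;r_j)$ fills from scale $L_j$.

Take the long directions to be $k-1,\dots,j$, so that $q=j-k+2$. Since $r_j\le a_{k-1}+\dots+a_j$, the face models fill from scale $M_{q-1}$. For $j=k$, the assertion now follows from Proposition B and Lemma 12.

For $j>k$, put $Z=\max(L_{j-1},M_{q-1})$, so that $\log Z=L_{j-1}^{o(1)}$. Start from a cube $[L_{j-1}]^j$ of seeds, and proceed in two stages.

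1. Extend direction $j$ to length $Z$. Each layer is a cube of side $L_{j-1}$ in the model $(a_1,\dots,a_{j-1};r_{j-1})$.
2. Extend the other long directions to length $Z$. Each layer is a union of $(q-1)$-dimensional boxes with shortest side at least $L_{j-1}\ge M_{q-2}$ and longest side $Z\ge M_{q-1}$. So (10) applies to them in the face models.

The total failure probability is at most $Z^C\exp(-L_{j-1}^{\kappa})=o(1)$. Hence Lemma 12 applies with $E=L_{j-1}^{j+1}$, and the model fills from scale $L_j$.

Therefore $L_c\le L_d$, and $\log_{(d-k+1)}L_c\le CB$. This completes the proofs of Theorems 1, 2 and 3. ∎

## References

1. M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).
2. P. Balister, B. Bollobás, R. Morris and P. Smith, Universality for monotone cellular automata, arXiv:2203.13806.
3. J. Balogh, B. Bollobás, H. Duminil-Copin and R. Morris, The sharp threshold for bootstrap percolation in all dimensions, *Trans. Amer. Math. Soc.* 364 (2012).
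4. D. Blanquicett, Anisotropic bootstrap percolation in three dimensions, *Ann. Probab.* 48 (2020).
5. D. Blanquicett, The $d$-dimensional bootstrap percolation models with threshold at least double exponential, arXiv:2201.09029.
6. D. Blanquicett, Three-dimensional 2-critical bootstrap percolation: the stable sets approach, arXiv:2201.11365.
7. D. Blanquicett, J. Gravner, D. Sivakoff and L. Wilson, Two-dimensional supercritical growth dynamics with one-dimensional nucleation, arXiv:2305.04378.
8. B. Bollobás, H. Duminil-Copin, R. Morris and P. Smith, Universality for two-dimensional critical cellular automata, *Proc. London Math. Soc.* 126 (2023).
9. R. Cerf and E. N. M. Cirillo, Finite size scaling in three-dimensional bootstrap percolation, *Ann. Probab.* 27 (1999).
10. R. Cerf and F. Manzo, The threshold regime of finite volume bootstrap percolation, *Stochastic Process. Appl.* 101 (2002).
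11. A. C. D. van Enter and A. Fey, Metastability threshold for anisotropic bootstrap percolation in three dimensions, *J. Stat. Phys.* 147 (2012).
12. A. C. D. van Enter and T. Hulshof, Finite-size effects for anisotropic bootstrap percolation: logarithmic corrections, *J. Stat. Phys.* 128 (2007).
13. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992).
14. J. Gravner and E. McDonald, Bootstrap percolation in a polluted environment, *J. Stat. Phys.* 87 (1997).
15. A. E. Holroyd, Sharp metastability threshold for two-dimensional bootstrap percolation, *Probab. Theory Related Fields* 125 (2003).
16. R. H. Schonmann, On the behavior of some cellular automata related to bootstrap percolation, *Ann. Probab.* 20 (1992).
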